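\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathfrak H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp conditions for the $\frac1H$-variation of divergence integrals with respect to fractional Brownian motion with $H<\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}
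\maketitle

\begin{abstract}
Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H<\frac12$ and Hilbert space $\HH$, and let $X_t=\int_0^tu_s\,\delta B_s$. We prove that, for every $u\in\D^{1,q}(\HH)$ with $q>1$, the $\frac1H$-variation of $X$ along any deterministic partitions with vanishing mesh is $e_H\int_0^T|u_s|^{1/H}ds$, where $e_H$ is the absolute moment of order $\frac1H$ of a standard normal variable. The convergence holds in probability, and in $L^1$ if $q\ge\frac1H$. This removes all the additional hypotheses in a theorem of Essaky and Nualart. Two counterexamples show that neither the Malliavin regularity nor the time regularity can be lowered. For extended divergence integrals we give a necessary and sufficient condition for the formula to hold in $L^1$. Finally, we prove the formula for integrands $\nabla G(B)$ with $G$ Lipschitz, which covers the fractional Bessel process in every dimension and for every $H<\frac12$.
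\end{abstract}

\noindent{\small\textbf{Key words:} Fractional Brownian motion, divergence integral, power variation, Meyer inequalities, fractional Sobolev spaces, fractional Bessel process.}

\section{Introduction}

A fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$ is a centered Gaussian process $B=\{B_t,\,t\in[0,T]\}$ with $B_0=0$ and $\E|B_t-B_s|^2=|t-s|^{2H}$ (see \cite{MVN}). Its natural variation has order $\frac1H$: the sums of the $\frac1H$-th powers of its absolute increments over uniform partitions converge to $e_HT$, where $e_H=\E|N|^{1/H}$ and $N$ is standard normal (see \cite{Rogers}). For $H\ne\frac12$ this rules out the It\^o calculus, and one substitute for the It\^o integral is the divergence operator $\delta$ of the Malliavin calculus \cite{DU,AMN,Nualart}. It is natural to expect that $X_t=\int_0^tu_s\,\delta B_s$ has $\frac1H$-variation
\begin{equation}\label{Lambda}
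\Lambda(u):=e_H\int_0^T|u_s|^{1/H}ds .
\end{equation}

For $H=\frac12$ this was proved by Nualart and Pardoux \cite{NP}, and for $H>\frac12$ by Guerra and Nualart \cite{GN}. Both results need only integrability conditions on $u$ and its Malliavin derivative $Du$. Power variations of pathwise integrals are treated in \cite{CNW}. For $H<\frac12$, the most general result we know of is due to Essaky and Nualart \cite[Theorems 4.1 and 5.1]{EN}. It gives convergence in $L^1$ along uniform partitions for $u\in\D^{1,2}(\HH)$, where $\HH$ is the Hilbert space associated with $B$, under three further assumptions:
\begin{itemize}
\item $u$ and $Du$ are bounded in $L^{1/H}(\Omega)$, and satisfy in that norm a weighted H\"older condition of some order $\gamma>\frac12-H$;
\item $u$ is bounded in $L^q(\Omega)$ for some $q>\frac1H$;
\item $\sup_s\|D_su_t\|_{L^{1/H}(\Omega)}\le Kt^{-\alpha}$ for some $\alpha<2H$.
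\end{itemize}
They apply it to the divergence part of the $d$-dimensional fractional Bessel process when $2dH^2>1$.

Our aim is to show that none of these three assumptions is needed, and to determine how far the formula extends. The main result, Theorem \ref{main}, gives the limit \eqref{Lambda} for every $u\in\D^{1,q}(\HH)$ and every $q>1$, along arbitrary deterministic partitions. The convergence takes place in $L^{qH}(\Omega)$. As in \cite{NP,GN}, the proof combines an a priori bound with a density argument. The new ingredient is the bound itself, Theorem \ref{apriori}. It rests on the fact that $\HH$ is a Sobolev space of order $\frac12-H$, whose critical exponent is exactly $\frac1H$, and on the Banach space version of Meyer's inequalities due to Pisier \cite{Pisier} and Maas \cite{Maas}.

One might hope that the formula holds whenever the integral is defined. We prove that it does not. The variation can be infinite for a bounded integrand which is constant in time and has Malliavin regularity of every order $\theta<1$ (Proposition \ref{exA}). It can also be infinite for a Gaussian integrand, integrable in the extended sense of \cite{CN,LN}, which is H\"older continuous of every order $\gamma<\frac12-H$ (Proposition \ref{exB}). So both regularity indices of $\D^{1,q}(\HH)$ are critical. For the irregular behavior of general Skorohod integral processes in the Brownian case, see \cite{BI}. What survives without any differentiability of $u$ is an inequality: an $L^1$ limit of the variation sums is always at least $\Lambda(u)$, and the sums converge to $\Lambda(u)$ in $L^1$ exactly when their expectations converge to $\E\Lambda(u)<\infty$ (Theorem \ref{criterion}).

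For $H\le\frac14$ the paths of $B$ are not in $\HH$ (see \cite{CN}), so integrands that are functions of $B$ need a separate argument. Theorem \ref{gradient} proves the formula for $u=\nabla G(B)$, for every $H<\frac12$ and every locally Lipschitz $G$ whose gradient has polynomial growth. In particular the restriction $2dH^2>1$ for the fractional Bessel process disappears.

Section 2 collects the background material, and Section 3 contains the a priori bound. The main theorem is proved in Section 4. Section 5 gives the criterion and the two counterexamples. Section 6 treats gradient integrands and the fractional Bessel process.

\section{Preliminaries on Malliavin calculus}

Throughout the paper, $0<H<\frac12$ and
\[
p:=\frac1H>2 .
\]
The process $B$ has $d\ge1$ independent fBm components, and generates the $\sigma$-field of the probability space $(\Omega,\mathcal F,P)$. We write $|\cdot|$ for the Euclidean norm, also in \eqref{Lambda}, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. We set $\Omega_T=\Omega\times[0,T]$. The constant $C$ may change from line to line, but never depends on a partition.

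Let $\HH$ be the completion of the $\R^d$-valued step functions on $[0,T]$ for the norm $\|\varphi\|_\HH=\|B(\varphi)\|_2$, where $B(\varphi)=\int_0^T\varphi_t\cdot dB_t$. We extend functions by zero outside $[0,T]$. Then (see \cite{BJ}) $\HH$ is the space of those $\varphi\in L^2([0,T];\R^d)$ for which
\begin{equation}\label{norm}
\|\varphi\|_\HH^2=c_H\iint_{\R^2}\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{2-2H}}\,dx\,dy,\qquad c_H=\frac{H(1-2H)}2,
\end{equation}
is finite. If $K$ is a separable Hilbert space, $\HH\otimes K$ has the same description in terms of functions with values in $\R^d\otimes K$. The fractional Sobolev inequality of order $\frac12-H$ in dimension one \cite[Theorem 6.5]{DPV}, applied to $|\varphi|$, reads
\begin{equation}\label{sobolev}
\|\varphi\|_{L^p([0,T])}\le C\|\varphi\|_{\HH\otimes K}.
\end{equation}

Let $\cS$ be the set of random variables $F=f(B_{r_1},\dots,B_{r_m})$ with $f\in C_b^\infty(\R^{dm})$. Their derivative is $DF=\sum_j\nabla_jf(B_{r_1},\dots,B_{r_m})\one_{[0,r_j]}$. The space $\D^{1,q}(\HH)$ is the closure of $\cS\otimes\HH$ for the norm
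\[
\|u\|_{1,q}=\|u\|_{L^q(\Omega;\HH)}+\|Du\|_{L^q(\Omega;\HH\otimes\HH)} .
\]
We call a process \emph{elementary} if it has the form $w=\sum_jF_j\one_{J_j}$, where finitely many intervals $J_j=[s_{j-1},s_j)$ partition $[0,T)$ and $F_j\in\cS^d$. Elementary processes are dense in $\D^{1,q}(\HH)$ and in $L^q(\Omega_T;\R^d)$ for $1\le q<\infty$.

The divergence $\delta$ is the adjoint of $D$. It is closed, it is bounded from $\D^{1,q}(\HH)$ to $L^q(\Omega)$ for $1<q<\infty$, and for $F\in\D^{1,2}$ and $h\in\HH$,
\begin{equation}\label{product}
\delta(Fh)=FB(h)-\langle DF,h\rangle_\HH
\end{equation}
(see \cite{Nualart}). We need a stronger form of the boundedness. If $E$ is a UMD Banach space and $1<q<\infty$, then $\delta$ is bounded from $\D^{1,q}(\gamma(\HH,E))$ to $L^q(\Omega;E)$, where $\gamma(\HH,E)$ is the space of $\gamma$-radonifying operators \cite[Proposition 6.9]{Maas}. The space $E=\ell^p$ is UMD, and $\gamma(\HH,\ell^p(K))\simeq\ell^p(\HH\otimes K)$ for a Hilbert space $K$ \cite[Lemma 2.2]{PV}. Hence, for $v_1,\dots,v_n\in\D^{1,q}(\HH)$,
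\begin{equation}\label{meyer}
\Big\|\Big(\sum_i|\delta(v_i)|^p\Big)^{1/p}\Big\|_q\le C\Big\|\Big(\sum_i\|v_i\|_\HH^p\Big)^{1/p}\Big\|_q+C\Big\|\Big(\sum_i\|Dv_i\|_{\HH\otimes\HH}^p\Big)^{1/p}\Big\|_q ,
\end{equation}
where $C$ depends only on $p$ and $q$. For $q=p$ this is just the sum of the scalar Meyer inequalities.

We now recall the extended divergence \cite{CN,LN,EN}. For $I=[a,b)$ and $x\in\R^d$,
\begin{equation}\label{pairing}
\langle\varphi,x\one_I\rangle_\HH=\int_0^Tx\cdot\varphi_r\,\kappa_I(r)\,dr,
\end{equation}
where
\[
\kappa_I(r)=H\sgn(b-r)|b-r|^{2H-1}+H\sgn(r-a)|r-a|^{2H-1}.
\]
If $\beta>p/2$ and $\beta'$ is the conjugate exponent, then $\kappa_I\in L^{\beta'}([0,T])$. So \eqref{pairing} defines the pairing of any $\varphi\in L^\beta([0,T];\R^d)$ with step functions. In particular, for each $F\in\cS$ there is a deterministic $\chi_F\ge0$, belonging to $L^{\beta'}([0,T])$ for all $\beta>p/2$, such that
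\begin{equation}\label{chi}
|\langle\varphi,DF\rangle_\HH|\le\int_0^T|\varphi_r|\,\chi_F(r)\,dr .
\end{equation}

\begin{definition}\label{ext}
Let $\beta>p/2$. A process $u\in L^\beta(\Omega_T;\R^d)$ is \emph{integrable in the extended sense} if for each $t\in[0,T]$ there is a random variable $X_t$, in $L^q(\Omega)$ for some $q>1$, such that
\begin{equation}\label{duality}
\E[X_tF]=\E\langle u\one_{[0,t]},DF\rangle_\HH\qquad\text{for all }F\in\cS .
\end{equation}
\end{definition}

The variable $X_t$ is unique, and it equals $\delta(u\one_{[0,t]})$ when the latter exists. In both cases we write $X_t=\int_0^tu_s\,\delta B_s$.

A partition $\pi$ is a finite deterministic family of disjoint intervals $I=[a,b)$ with union $[0,T)$. Its mesh is $|\pi|$. For a process $X$ we put $X(I)=X_b-X_a$ and
\[
V_\pi(X)=\sum_{I\in\pi}|X(I)|^p,\qquad X^\pi_t=|I|^{-H}X(I)\quad(t\in I\in\pi).
\]
Since $pH=1$, we have
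\begin{equation}\label{seminorm}
V_\pi(X)^H=\|X^\pi\|_{L^p([0,T])} .
\end{equation}
Thus $V_\pi(\cdot)^H$ is a seminorm. Note that each $B^\pi_t$ is a standard Gaussian vector.

\section{An $L^q$-estimate for the variation sums}

We begin with a deterministic inequality.

\begin{lemma}\label{local}
Let $K$ be a separable Hilbert space. There is a constant $C$, depending only on $H$, such that for every $\varphi\in\HH\otimes K$ and every partition $\pi$,
\[
\Big(\sum_{I\in\pi}\|\varphi\one_I\|_{\HH\otimes K}^p\Big)^{1/p}\le C\|\varphi\|_{\HH\otimes K}.
\]
\end{lemma}

\begin{proof}
Put $[\varphi]_I^2=\iint_{I\times I}|\varphi(x)-\varphi(y)|^2|x-y|^{2H-2}dx\,dy$. For $I=[a,b)$, formula \eqref{norm} gives
\begin{equation}\label{split}
\|\varphi\one_I\|_{\HH\otimes K}^2=c_H[\varphi]_I^2+H\int_I|\varphi(x)|^2\big((x-a)^{2H-1}+(b-x)^{2H-1}\big)dx .
\end{equation}
We use the following form of the classical fractional Hardy inequality:
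\begin{equation}\label{hardy}
\int_I|\varphi(x)|^2(x-a)^{2H-1}dx\le C\big([\varphi]_I^2+\|\varphi\|_{L^p(I)}^2\big).
\end{equation}
All three terms scale like $|I|^{2H}$, so it suffices to prove it for $I=[0,1)$. For $k\ge0$ let $J_k=[2^{-k-1},2^{-k})$, let $m_k$ be the mean of $\varphi$ on $J_k$, and let $b_k=[\varphi]_{J_k\cup J_{k+1}}$. Then $\sum_kb_k^2\le2[\varphi]_I^2$. By Jensen's inequality,
\[
\int_{J_k}|\varphi(x)-m_k|^2x^{2H-1}dx\le Cb_k^2,\qquad|m_{k+1}-m_k|\le C2^{kH}b_k .
\]
The second bound gives $2^{-kH}|m_k|\le2^{-kH}|m_0|+C\sum_{j<k}2^{-(k-j)H}b_j$. Young's convolution inequality then yields
\[
\sum_k2^{-2kH}|m_k|^2\le C\big(|m_0|^2+[\varphi]_I^2\big).
\]
Since $\int_{J_k}x^{2H-1}dx\le C2^{-2kH}$ and $|m_0|\le C\|\varphi\|_{L^p(I)}$, this proves \eqref{hardy}.

By \eqref{split}, \eqref{hardy} and its mirror image, $\|\varphi\one_I\|_{\HH\otimes K}\le C([\varphi]_I+\|\varphi\|_{L^p(I)})$. As $p\ge2$, we obtain
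\[
\Big(\sum_{I\in\pi}\|\varphi\one_I\|_{\HH\otimes K}^p\Big)^{1/p}\le C\Big(\sum_{I\in\pi}[\varphi]_I^2\Big)^{1/2}+C\|\varphi\|_{L^p([0,T])}.
\]
We conclude by \eqref{norm} and \eqref{sobolev}.
\end{proof}

In particular, multiplication by $\one_I$ is bounded on $\HH$. So if $u\in\D^{1,q}(\HH)$, then $u\one_I\in\D^{1,q}(\HH)$ and $D(u\one_I)=(Du)\one_I$, where the indicator acts on the time variable of $u$. The process $X_t=\delta(u\one_{[0,t]})$ is therefore well defined.

\begin{theorem}\label{apriori}
Let $1<q<\infty$. There is a constant $C$, depending only on $H$ and $q$, such that for every $u\in\D^{1,q}(\HH)$ the process $X_t=\int_0^tu_s\,\delta B_s$ satisfies
\[
\sup_\pi\big\|V_\pi(X)^H\big\|_q\le C\|u\|_{1,q}.
\]
\end{theorem}

\begin{proof}
Apply \eqref{meyer} to the family $(u\one_I)_{I\in\pi}$. Then apply Lemma \ref{local}, for each $\omega$, to $u$ with $K=\R$ and to $Du$ with $K=\HH$.
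\end{proof}

\section{The $\frac1H$-variation of the divergence integral}

Let $\cM$ denote the class of real or vector valued processes that belong to $L^m(\Omega_T)$ for all $m<\infty$. Convergence in $\cM$ means convergence in each of these spaces. We first prove a weighted law of large numbers.

\begin{lemma}\label{lln}
Let $\alpha>0$, and let $v,w\in\cM$ take values in $\R$ and $\R^d$, respectively. Then, in every $L^r(\Omega)$ with $r<\infty$,
\[
\int_0^Tv_t\,|w_t\cdot B_t^\pi|^\alpha dt\longrightarrow\E|N|^\alpha\int_0^Tv_t\,|w_t|^\alpha dt\qquad\text{as }|\pi|\to0 .
\]
\end{lemma}

\begin{proof}
The increments of a component of $B$ over two disjoint intervals $I,I'$ have covariance $H(2H-1)\int_I\int_{I'}|x-y|^{2H-2}dx\,dy$. So for fixed $s\ne t$, the covariances between $B^\pi_s$ and $B^\pi_t$ are $O(|\pi|^{2-2H})$. Fix $x\in\R^d$ and an interval $J$. It follows that $\operatorname{Cov}(|x\cdot B^\pi_s|^\alpha,|x\cdot B^\pi_t|^\alpha)\to0$, and by bounded convergence the variance of $\int_J|x\cdot B^\pi_t|^\alpha dt$ tends to zero. This integral has mean $|J||x|^\alpha\E|N|^\alpha$ and is bounded in every $L^r(\Omega)$. The lemma follows when $v$ and $w$ are constant on each of finitely many rectangles $A\times J$ that partition $\Omega_T$.

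Such pairs $(v,w)$ are dense in $L^m(\Omega_T)\times L^m(\Omega_T)$. The moments of $B^\pi_t$ do not depend on $\pi$ or $t$. Hence, by H\"older's inequality, if $m$ is large enough in terms of $\alpha$ and $r$, both sides are continuous functions of $(v,w)\in L^m\times L^m$ with values in $L^r(\Omega)$, uniformly in $\pi$. This gives the general case.
\end{proof}

Taking $\alpha=p$ and $v=1$, and using \eqref{seminorm}, we obtain the following statement for any real process $Y$ and any $w\in\cM$:
\begin{equation}\label{tangent}
Y^\pi-w\cdot B^\pi\to0\text{ in }\cM\quad\Longrightarrow\quad V_\pi(Y)^H\to\Lambda(w)^H\text{ in every }L^r(\Omega).
\end{equation}
We can now prove the main result.

\begin{theorem}\label{main}
Let $0<H<\frac12$, $d\ge1$ and $1<q<\infty$. Let $u\in\D^{1,q}(\HH)$ and $X_t=\int_0^tu_s\,\delta B_s$. Then
\[
\lim_{|\pi|\to0}\E\bigg|\sum_{I\in\pi}|X(I)|^{1/H}-e_H\int_0^T|u_s|^{1/H}ds\bigg|^{qH}=0 .
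\]
In particular, the convergence holds in probability for every $u\in\D^{1,2}(\HH)$, and in $L^1(\Omega)$ for every $u\in\D^{1,1/H}(\HH)$.
\end{theorem}

\begin{proof}
It suffices to prove that $V_\pi(X)^H\to\Lambda(u)^H$ in $L^q(\Omega)$. Indeed, this gives both convergence in probability and the uniform integrability of $V_\pi(X)^{qH}$ along any sequence of partitions with vanishing mesh.

\emph{Step 1.} Suppose that $u=\sum_jF_j\one_{J_j}$ is elementary. By \eqref{product} and \eqref{chi}, $X=Y-A$, where
\[
Y_t=\sum_jF_j\cdot B(J_j\cap[0,t)),\qquad|A(I)|\le\int_I\chi(r)\,dr,
\]
and $\chi$ is a deterministic integrable function. Hence
\[
V_\pi(A)\le\Big(\max_{I\in\pi}\int_I\chi\Big)^{p-1}\int_0^T\chi\longrightarrow0 .
\]
We have $Y^\pi=u\cdot B^\pi$ on every $I\in\pi$ that is contained in one of the $J_j$. The remaining intervals have total length $O(|\pi|)$, and on them $Y^\pi_t$ and $u_t\cdot B^\pi_t$ are bounded in every $L^m(\Omega)$, uniformly in $\pi$ and $t$. So \eqref{tangent} applies to $Y$ with $w=u$. Since $V_\pi(\cdot)^H$ is a seminorm, the claim follows for $X$.

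\emph{Step 2.} Let $u\in\D^{1,q}(\HH)$, and let $w$ be an elementary process with integral $X'$. By Theorem \ref{apriori} and \eqref{sobolev},
\[
\big\|V_\pi(X)^H-V_\pi(X')^H\big\|_q+\big\|\Lambda(u)^H-\Lambda(w)^H\big\|_q\le C\|u-w\|_{1,q}.
\]
Step 1 now gives $\limsup_{|\pi|\to0}\|V_\pi(X)^H-\Lambda(u)^H\|_q\le C\|u-w\|_{1,q}$. The right side can be made arbitrarily small.
\end{proof}

\begin{remark}
Theorem \ref{main} contains Theorems 4.1 and 5.1 of \cite{EN}. In their setting $u\in\D^{1,2}(\HH)$, the processes $u_t$ and $Du_t$ are bounded in $L^p$, and
\[
\|u_t-u_s\|_p+\|Du_t-Du_s\|_{L^p(\Omega;\HH)}\le Ls^{-\alpha}(t-s)^\gamma,\qquad0<s<t\le T,
\]
with $\alpha<\frac12$ and $\gamma>\frac12-H$. The function $s^{-2\alpha}(t-s)^{2\gamma+2H-2}$ is integrable on $\{0<s<t<T\}$. So \eqref{split} with $I=[0,T)$ and Minkowski's inequality in $L^{p/2}(\Omega)$ show that $\|u\|_{1,p}<\infty$. This implies $u\in\D^{1,p}(\HH)$ by \cite[Corollary 3.5]{PV}. The multidimensional limit in \cite{EN} is written as a Gaussian integral, which equals $\Lambda(u)$ by rotation invariance.
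\end{remark}

\begin{remark}
The condition $q\ge\frac1H$ for convergence in $L^1$ cannot be weakened. Take $d=1$, $\|h\|_\HH=1$ and $u_t=\exp(HB(h)^2/2)$ for all $t$. Then $u\in\D^{1,q}(\HH)$ for all $q<\frac1H$, but $\E\Lambda(u)=\infty$.
\end{remark}

\section{General integrands: a criterion and two counterexamples}

In the next theorem, $u$ is not assumed to have any Malliavin derivative or any regularity in time.

\begin{theorem}\label{criterion}
Let $u\in L^\beta(\Omega_T;\R^d)$, $\beta>\frac1{2H}$, be integrable in the extended sense, and suppose that $X_t=\int_0^tu_s\,\delta B_s$ belongs to $L^{1/H}(\Omega)$ for all $t$. Let $(\pi_n)$ be partitions with $|\pi_n|\to0$.
\begin{enumerate}
\item[(i)] We have $\E\Lambda(u)\le\liminf_n\E V_{\pi_n}(X)$. If $V_{\pi_n}(X)$ converges in $L^1(\Omega)$, its limit is almost surely at least $\Lambda(u)$.
\item[(ii)] $V_{\pi_n}(X)\to\Lambda(u)$ in $L^1(\Omega)$ if and only if $\E V_{\pi_n}(X)\to\E\Lambda(u)<\infty$.
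\end{enumerate}
\end{theorem}

\begin{proof}
We write $\pi$ for $\pi_n$ and put $\psi(y)=|y|^{p-2}y$, which is a $C^1$ function. Fix $\Phi\in\cS$ with $\Phi\ge0$, and an elementary process $w$. For $t\in I=[a,b)\in\pi$ set $\hat w_t=w_a$ and $\eta^\pi_t=w_a\cdot B^\pi_t$. The process $\hat w$ is uniformly bounded and equals $w$ outside a set of times of measure $O(|\pi|)$. So Lemma \ref{lln} still holds with $\eta^\pi$ in place of $w\cdot B^\pi$.

\emph{Step 1.} We show that
\begin{equation}\label{cross}
\E\Big[\Phi\int_0^T\psi(\eta^\pi_t)X^\pi_t\,dt\Big]\longrightarrow e_H\,\E\Big[\Phi\int_0^T|w_t|^{p-2}w_t\cdot u_t\,dt\Big].
\end{equation}
The left side is $\sum_I|I|^{1-H}\E[\Phi\psi(\eta^\pi_a)X(I)]$. The variable $\Phi\psi(\eta^\pi_a)$ is a $C^1$ function of finitely many values of $B$, and this function and its gradient have polynomial growth. By truncation and mollification it may be used in \eqref{duality}. Its derivative is
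\[
D\big(\Phi\psi(\eta^\pi_a)\big)=\Phi\psi'(\eta^\pi_a)|I|^{-H}w_a\one_I+\rho_I,
\]
where $\rho_I$ collects the terms in which $D$ acts on $\Phi$ or on $w_a$. By \eqref{chi}, there is a deterministic $\chi\in L^{\beta'}([0,T])$, depending only on $\Phi$ and $w$, such that
\[
|\langle u\one_I,\rho_I\rangle_\HH|\le(1+|B^\pi_a|)^{p-1}\int_I|u_r|\chi(r)\,dr .
\]
The total contribution of the $\rho_I$ is therefore at most $C|\pi|^{1-H}\int_0^T\|u_r\|_\beta\,\chi(r)\,dr$, which tends to zero. By \eqref{pairing}, the other terms add up to
\begin{equation}\label{mainterm}
\E\Big[\Phi\int_0^T\psi'(\eta^\pi_t)\,\hat w_t\cdot(M_\pi u)_t\,dt\Big],\qquad(M_\pi u)_t:=|I|^{-2H}\int_Iu_r\kappa_I(r)\,dr\quad(t\in I).
\end{equation}
The restriction of $|I|^{-2H}\kappa_I$ to $I$ is a probability density whose $L^{\beta'}$ norm is $C|I|^{-1/\beta}$. Hence the operators $M_\pi$ are uniformly bounded on $L^\beta(\Omega_T)$. They converge to the identity on elementary processes, and so on all of $L^\beta(\Omega_T)$.

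Since $\psi'(\eta^\pi)\hat w$ is bounded in $L^{\beta'}(\Omega_T)$, we may replace $M_\pi u$ by $u$ in \eqref{mainterm}, and then approximate $u$ by bounded processes. Lemma \ref{lln} with $\alpha=p-2$ and the identity $(p-1)\E|N|^{p-2}=e_H$ now give \eqref{cross}.

\emph{Step 2.} As $p>2$, Taylor's formula gives a constant $c>0$ such that
\[
|y|^p\ge p\,\psi(z)y-(p-1)|z|^p+c|y-z|^p\qquad(y,z\in\R).
\]
Take $y=X^\pi_t$ and $z=\eta^\pi_t$, multiply by $\Phi$, and integrate over $\Omega_T$. By \eqref{cross} and Lemma \ref{lln},
\begin{equation}\label{convex}
\E[\Phi V_\pi(X)]\ge\E[\Phi\,\Gamma(w)]+c\,\E\Big[\Phi\int_0^T|X^\pi_t-\eta^\pi_t|^pdt\Big]+o(1),
\end{equation}
where
\[
\Gamma(w)=e_H\int_0^T\big(p|w_t|^{p-2}w_t\cdot u_t-(p-1)|w_t|^p\big)dt .
\]

\emph{Step 3.} To prove (i), let $w$ run through uniformly bounded elementary processes that converge in measure to $u\one_{\{|u|\le k\}}$. Then $\E[\Phi\Gamma(w)]\to\E[\Phi\Lambda(u\one_{\{|u|\le k\}})]$. Letting $k\to\infty$, we deduce from \eqref{convex} that
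\[
\liminf_n\E[\Phi V_{\pi_n}(X)]\ge\E[\Phi\Lambda(u)].
\]
The choice $\Phi=1$ gives the first assertion. If $V_{\pi_n}(X)\to V$ in $L^1$, then $\Lambda(u)$ is integrable and $\E[\Phi(V-\Lambda(u))]\ge0$ for all nonnegative $\Phi\in\cS$. Hence $V\ge\Lambda(u)$.

In (ii) the condition is clearly necessary. If it holds, then $u\in L^p(\Omega_T)$, and \eqref{convex} with $\Phi=1$ gives
\[
c\limsup_n\|X^{\pi_n}-\eta^{\pi_n}\|^p_{L^p(\Omega_T)}\le\E\Lambda(u)-\E\Gamma(w).
\]
By \eqref{seminorm} and Lemma \ref{lln}, it follows that
\[
\limsup_n\|V_{\pi_n}(X)^H-\Lambda(u)^H\|_p\le C\big(\E\Lambda(u)-\E\Gamma(w)\big)^H+C\|u-w\|_{L^p(\Omega_T)}.
\]
The right side tends to zero as $w\to u$ in $L^p(\Omega_T)$. So $V_{\pi_n}(X)^H\to\Lambda(u)^H$ in $L^p(\Omega)$, which implies the convergence in $L^1$ of the $p$-th powers.
\end{proof}

We now show that the formula can fail just outside the space $\D^{1,q}(\HH)$. In the rest of this section $d=1$ and $T=1$. As usual, $\D^{\theta,q}$ is the Sobolev space with norm $\|(\mathrm{Id}-L)^{\theta/2}F\|_q$, where $L$ is the Ornstein--Uhlenbeck operator.

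\begin{proposition}\label{exA}
There is a bounded random variable $F$, belonging to $\D^{\theta,q}$ for all $0<\theta<1<q<\infty$, with the following properties. For every $t$, $F\one_{[0,t]}$ is in the domain of $\delta$ in $L^2$. The process $X_t=\delta(F\one_{[0,t]})$ has a continuous version, and $V_\pi(X)\to\infty$ in probability as $|\pi|\to0$.
\end{proposition}

\begin{proof}
Let $(h_k)_{k\ge1}$ be an orthonormal basis of $\HH$ consisting of step functions. Put $\zeta_k=B(h_k)$ and $y_k(t)=\langle\one_{[0,t]},h_k\rangle_\HH$. By \eqref{pairing}, $y_k$ is absolutely continuous, so $V_\pi(y_k)\to0$. Define
\[
g_k(z)=2^{-k}\operatorname{dist}(2^{k-1}z^2,2\mathbb Z).
\]
Then $0\le g_k\le2^{-k}$, the derivative $g_k'$ is odd, and $|g_k'(z)|=|z|$ almost everywhere. Consequently the variables $\zeta_k'=g_k'(\zeta_k)$ are independent and standard normal.

By the It\^o--Nisio theorem \cite{IN}, the series $\sum_k\zeta'_ky_k$ converges in $L^2(\Omega;C([0,1]))$, and its sum is an fBm. Let $Z_n=\sum_{k>n}\zeta_k'y_k$. For each $n$, Lemma \ref{lln} shows that $V_\pi(Z_n)\to e_H$ in probability. Choose $0=n_0<n_1<\cdots$ such that $Z_{n_j}$ has norm at most $2^{-j}$ in $L^2(\Omega;C([0,1]))$ for $j\ge1$. Let $a_k=\#\{j\ge0:n_j<k\}$. This sequence is nondecreasing and unbounded, and $a_k\le k$. Set
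\[
Y=\sum_{j\ge0}Z_{n_j},\qquad F=\sum_{k\ge1}a_kg_k(\zeta_k).
\]
The process $Y$ is continuous, and $Y_t=\sum_ka_k\zeta'_ky_k(t)$ in $L^2(\Omega)$. Also $0\le F\le2$.

The variables $g_k(\zeta_k)$ are bounded in $\D^{1,q}$. The interpolation inequality for fractional powers of $\mathrm{Id}-L$ and Meyer's inequalities then bound their norm in $\D^{\theta,q}$ by $C2^{-k(1-\theta)}$. Hence $F\in\D^{\theta,q}$. Applying \eqref{product} to the partial sums of $F$ and using that $\delta$ is closed, we find that $F\one_{[0,t]}$ is in the domain of $\delta$, with
\[
X_t=FB_t-Y_t .
\]

Since $V_\pi(FB)$ is bounded in probability, it remains to show that $V_\pi(Y)\to\infty$. We have $a_k\ge a_n$ for $k>n$. So the vector $(Y(I))_{I\in\pi}$ has the same law as the sum of $(a_nZ_n(I))_{I\in\pi}$ and an independent centered Gaussian vector. Anderson's inequality \cite{Anderson} gives
\[
P(V_\pi(Y)\le M)\le P(a_n^pV_\pi(Z_n)\le M).
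\]
If $n$ is so large that $a_n^pe_H>M$, the right side tends to zero as $|\pi|\to0$.
\end{proof}

The second example is built from the classical divergence-free fields $B(h')h-B(h)h'$.

\begin{proposition}\label{exB}
There is a process $u$ with values in the first Wiener chaos such that $t\mapsto u_t\in\D^{m,q}$ is $\gamma$-H\"older continuous on $[0,1]$ for all $\gamma<\frac12-H$ and all $m,q$, with the following properties. It is integrable in the extended sense, $X_t=\int_0^tu_s\,\delta B_s$ has moments of all orders, and $V_{\pi_n}(X)\to\infty$ in probability along the uniform partitions $\pi_n$ of mesh $1/n$.
\end{proposition}

\begin{proof}
By Plancherel's theorem, \eqref{norm} is a multiple of $\int|\hat\varphi(\xi)|^2|\xi|^{1-2H}d\xi$. So if $\varphi\ne0$ is smooth with compact support in $(0,1)$, the function $\varphi(t)\cos(\lambda t)$ has $\HH$-norm of order $\lambda^{1/2-H}$ as $\lambda\to\infty$, while its $C^\gamma$-norm is $O(\lambda^\gamma)$. Fix positive numbers $\gamma_k<\frac12-H$ increasing to $\frac12-H$. For $k\ge3$ we can thus choose a smooth function $\phi_k$, supported in $(2^{-k},2^{-k}+4^{-k})$, with
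\[
\|\phi_k\|_\HH=1,\qquad\|\phi_k\|_{C^{\gamma_k}}\le2^{-k}.
\]
Let $\tilde\phi_k(t)=\phi_k(t-2^{-k-1})$, and define
\[
u=\sum_{k\ge3}u^k,\qquad u^k=k^{-H/2}\big(B(\tilde\phi_k)\phi_k-B(\phi_k)\tilde\phi_k\big).
\]
The series converges in $C^\gamma([0,1];\D^{m,q})$ for all $\gamma<\frac12-H$ and all $m,q$.

The process $u^k$ is supported in $S_k=[2^{-k},\frac{13}82^{-k}]$, and these intervals are disjoint. By \eqref{product}, $\delta(u^k\one_{[0,t]})=0$ for $t\notin S_k$. So for each $t$, the sum $X_t=\sum_k\delta(u^k\one_{[0,t]})$ has at most one nonzero term. Passing to the limit in \eqref{duality} shows that $X$ is the extended integral of $u$. Moreover,
\[
X_t=0\ \text{ on }\big[\tfrac782^{-k},2^{-k}\big],\qquad X_t=k^{-H/2}Q_k\ \text{ on }\big[2^{-k}+4^{-k},\tfrac322^{-k}\big],
\]
where $Q_k=B(\phi_k)B(\tilde\phi_k)-\varrho_k$ and $\varrho_k=\langle\phi_k,\tilde\phi_k\rangle_\HH$.

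Let $K_n=\{k\ge3:4^{-k}\le1/n\le2^{-k-3}\}$. Its cardinality is asymptotic to $\frac12\log_2n$. For $k\in K_n$, let $a$ be the last point of $\pi_n$ not exceeding $2^{-k}$. Then $X_a=0$ and $X_{a+2/n}=k^{-H/2}Q_k$. The intervals $[a,a+2/n]\subset[\frac782^{-k},\frac542^{-k}]$ are disjoint for different $k$. Hence
\[
V_{\pi_n}(X)\ge2^{1-p}(\log_2n)^{-1/2}\sum_{k\in K_n}|Q_k|^p .
\]
The variable $Q_k$ has the law of $\frac{1+\varrho_k}2N_1^2-\frac{1-\varrho_k}2N_2^2-\varrho_k$, with $N_1,N_2$ independent and standard normal. One of the two coefficients is at least $\frac12$, so $P(|Q_k|\le\varepsilon)\le C\sqrt\varepsilon$ uniformly in $k$. By Markov's inequality, with probability at least $1-2C\sqrt\varepsilon$, at least half of the $k\in K_n$ satisfy $|Q_k|>\varepsilon$. On this event $V_{\pi_n}(X)\ge c\,\varepsilon^p\sqrt{\log n}$ for large $n$, with $c>0$. As $\varepsilon$ is arbitrary, the proof is complete.
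\end{proof}

\section{Gradient integrands and the fractional Bessel process}

We return to general $d$ and $T$. The integrands in this section need not be Malliavin differentiable, and their paths need not belong to $\HH$. For $d=1$, an It\^o formula for absolutely continuous functions of $B$ was obtained by Yan, Chen and Liu \cite{YCL}. Estimate \eqref{drift} below is an averaging bound of the kind used in regularization by noise \cite{CG,Le}; we prove the version that we need.

\begin{theorem}\label{gradient}
Let $0<H<\frac12$ and $d\ge1$. Let $G:\R^d\to\R$ be locally Lipschitz, with $|\nabla G(x)|\le k(1+|x|)^k$ almost everywhere for some $k>0$. Then $u_t=\nabla G(B_t)$ is integrable in the extended sense, and $X_t=\int_0^tu_s\,\delta B_s$ satisfies
\[
V_\pi(X)\longrightarrow e_H\int_0^T|\nabla G(B_s)|^{1/H}ds\qquad\text{as }|\pi|\to0,
\]
in $L^r(\Omega)$ for every $r<\infty$.
\end{theorem}

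\begin{proof}
\emph{Step 1.} Suppose first that $G$ is smooth and that all its derivatives have polynomial growth. The It\^o formula for the extended divergence (see \cite{HJT} and \cite[Theorem 6.1]{EN}) states that \eqref{duality} holds with
\begin{equation}\label{ito}
X_t=G(B_t)-G(0)-A_t,\qquad A_t=H\int_0^t\Delta G(B_r)r^{2H-1}dr .
\end{equation}
We claim that, for $m\ge2$ and $0\le s<t\le T$,
\begin{equation}\label{drift}
\|A_t-A_s\|_m\le Ct^{2H-1}(t-s)^{1-H},
\end{equation}
where $C$ depends on $G$ only through $k$. It suffices to treat the case $s\ge t/2$. The other case follows by splitting $[s,t]$ at the points $2^{-j}t$ and summing the resulting bounds $C(2^{-j}t)^H$.

The claim concerns only the law of $B$, so we may use the representation \cite{MVN}
\[
B_r=c\int_{-\infty}^r\big((r-v)^{H-\frac12}-(-v)_+^{H-\frac12}\big)dW_v,
\]
where $W$ is a $d$-dimensional Brownian motion whose increments generate a filtration $(\cG_v)$. For $0\le v<r$, the conditional law of $B_r$ given $\cG_v$ is Gaussian with covariance $\frac{c^2}{2H}(r-v)^{2H}\mathrm{Id}$. Moving all derivatives but one onto this Gaussian density, we get
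\[
\big\|\E[\Delta G(B_r)\mid\cG_v]\big\|_m\le C(r-v)^{-H},\qquad\big\|\E[\nabla\Delta G(B_r)\mid\cG_v]\big\|_m\le C(r-v)^{-2H}.
\]
The Clark--Ocone formula gives, for $r>s$,
\[
\Delta G(B_r)=\E[\Delta G(B_r)\mid\cG_s]+c\int_s^r(r-v)^{H-\frac12}\,\E[\nabla\Delta G(B_r)\mid\cG_v]\cdot dW_v .
\]
We integrate against $r^{2H-1}dr$ over $[s,t]$ and use the stochastic Fubini theorem. The Burkholder and Minkowski inequalities yield
\[
\|A_t-A_s\|_m\le Cs^{2H-1}\bigg[\int_s^t(r-s)^{-H}dr+\bigg(\int_s^t\Big(\int_v^t(r-v)^{-H-\frac12}dr\Big)^2dv\bigg)^{1/2}\bigg].
\]
Since $H<\frac12$, the bracket equals $C(t-s)^{1-H}$. This proves \eqref{drift}.

\emph{Step 2.} For general $G$, let $G_n$ be its convolutions with a compactly supported smooth approximate identity. They satisfy the growth condition with a common constant, and $\nabla G_n\to\nabla G$ almost everywhere. Hence $\nabla G_n(B)\to u$ in $\cM$, and $G_n(B_t)\to G(B_t)$ in every $L^m(\Omega)$.

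Let $A^n$ be the process in \eqref{ito} associated with $G_n$. By \eqref{drift}, $(A^n_t)_n$ is bounded in every $L^m(\Omega)$. By \eqref{duality} and \eqref{chi}, $\E[A^n_tF]$ converges for each $F\in\cS$. So $A^n_t$ converges weakly in every $L^m(\Omega)$, $1<m<\infty$, to a limit $A_t$. The process $X_t=G(B_t)-G(0)-A_t$ satisfies \eqref{duality}, and $A$ satisfies \eqref{drift} by weak lower semicontinuity of the norm. Therefore, for $r\ge1$,
\[
\|V_\pi(A)\|_r\le C\sum_{I=[a,b)\in\pi}|I|\Big(\frac{|I|}b\Big)^{p-2}\le C\int_0^T\Big(1\wedge\frac{|\pi|}t\Big)^{p-2}dt\longrightarrow0 .
\]

\emph{Step 3.} It remains to find the variation of $Y=G(B)$. For $t\in I=[a,b)\in\pi$ and $0<\theta<1$, put $\xi=(1-\theta)B_a+\theta B_b$. The components of $\xi$ are independent centered Gaussian variables with a common variance in $[\theta^2t^{2H},T^{2H}]$. We have, almost surely,
\[
Y^\pi_t=g^\pi_t\cdot B^\pi_t,\qquad g^\pi_t=\int_0^1\nabla G(\xi)\,d\theta .
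\]
Indeed, this holds for $G_n$, and it passes to the limit because $\xi$ has a density.

Fix $t\in(0,T)$ and $\theta$. As $|\pi|\to0$ we have $\xi\to B_t$ in $L^2(\Omega)$, and the laws of $\xi$ and $B_t$ are bounded by a fixed multiple of the law $\mu$ of $B_T$. Approximating $\nabla G$ in $L^m(\mu)$ by bounded continuous functions, we obtain $\nabla G(\xi)\to\nabla G(B_t)$ in $L^m(\Omega)$. By the growth condition, $\|\nabla G(\xi)\|_m$ is bounded uniformly in $\pi$, $t$ and $\theta$. Bounded convergence then gives $g^\pi\to u$ in $\cM$. Thus $Y^\pi-u\cdot B^\pi\to0$ in $\cM$, and the theorem follows from \eqref{tangent} and Step 2.
\end{proof}

The fractional Bessel process is $R_t=|B_t|$. Its divergence part is
\[
\Theta_t=\int_0^t\frac{B_s}{R_s}\,\delta B_s .
\]
For $d\ge2$, it is shown in \cite{EN} that $R_t=\Theta_t+H(d-1)\int_0^ts^{2H-1}R_s^{-1}ds$. For $d=1$, $\Theta$ is the integral of $\sgn(B)$ in Tanaka's formula (see \cite{CN}). Taking $G(x)=|x|$ in Theorem \ref{gradient} gives the following result.

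\begin{corollary}
For every $d\ge1$ and every $H<\frac12$, $V_\pi(\Theta)\to e_HT$ as $|\pi|\to0$, in $L^r(\Omega)$ for every $r<\infty$.
\end{corollary}

This extends \cite[Corollary 6.1]{EN}, whose condition $2dH^2>1$ excludes, for example, the planar case for all $H<\frac12$.

\end{document}
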